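\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\Xint#1{\mathchoice
{\XXint\displaystyle\textstyle{#1}}
{\XXint\textstyle\scriptstyle{#1}}
{\XXint\scriptstyle\scriptscriptstyle{#1}}
{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}
\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}

\newcommand{\dz}{\,\mathrm{d}z}
\newcommand{\dw}{\,\mathrm{d}w}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\BMO}{BMO}
\DeclareMathOperator{\BLO}{BLO}
\DeclareMathOperator{\PBMO}{PBMO}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}

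\title[The maximal operator on parabolic BMO]{A short proof that the parabolic maximal operator preserves parabolic BMO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Saari's theorem on the boundedness of the parabolic maximal operator on parabolic $\BMO$. It starts from the definitions and uses no John--Nirenberg inequality, dyadic grid, Calder\'on--Zygmund decomposition or weights. The same argument works in every open subset of space time. We also show that the maximal function of a sign changing function belongs to $\PBMO^{-}+\PBMO^{+}$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Bennett, DeVore, and Sharpley \cite{BDS}, the Hardy--Littlewood maximal function of a $\BMO$ function is either identically infinite or again in $\BMO$. Bennett \cite{Bennett} showed that it lies in the smaller class $\BLO$, and proofs through Muckenhoupt weights can be found in \cite{CF,Ou}. This note concerns the parabolic version of the theorem, which is due to Saari \cite{Saari}.

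Parabolic $\BMO$ goes back to the work of Moser \cite{Moser} and Trudinger \cite{Trudinger} on Harnack's inequality for equations such as
\[
\partial_t(\abs{u}^{p-2}u)-\dive(\abs{\nabla u}^{p-2}\nabla u)=0,\qquad 1<p<\infty .
\]
A function in the class $\PBMO^{-}$ may increase in time at any rate, but it can only decrease by a bounded amount, in the mean, between two boxes separated by a time lag. John--Nirenberg inequalities for the class are proved in \cite{Moser,FG,Aimar,KMY}, its local-to-global properties in \cite{SaariRMI}, and its relation to weights and to the maximal operators $M^{\gamma\pm}$ in \cite{KS}. Saari proved that
\[
\norm{M^{\gamma-}u}_{\PBMO^{-}}\lesssim \norm{u}_{\PBMO^{-}}
\]
whenever $u\geq0$ and the maximal function is locally integrable, and he deduced a statement for functions of either sign \cite[Lemma 4.1 and Theorem 4.3]{Saari}.

The proof in \cite{Saari} uses a chain lemma, an approximately parabolic dyadic grid, a Calder\'on--Zygmund decomposition, the parabolic John--Nirenberg inequality and the $L^2$ maximal theorem. It also needs the independence of $\PBMO^{-}$ of the lag and its description by two one-sided conditions, which are verified separately. Kong, Yang, and Yuan \cite[Proposition 5.9]{KYY1} recently obtained a stronger conclusion, of $\BLO$ type, for an uncentred variant of the operator. They use Saari's chain lemma, a parabolic Calder\'on--Zygmund decomposition and the lag independence of parabolic $\BLO$. In \cite{KYY2} they show that either one-sided condition implies the other, by means of a new John--Nirenberg inequality and reverse H\"older classes.

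From this list we keep only the chain lemma, which we prove with a telescoping sum. The rest is replaced by one line of inequalities. Suppose that $\norm{u}_{\PBMO^-}\le1$, that $A\subset A'$ are suitable boxes of unit size, and that $c$ is a later average of $u$. If $f=1_A(u-c)^+$ and $M$ is the Hardy--Littlewood operator over parabolic rectangles, then for large $\lambda$
\[
\abs{\{Mf>2\lambda\}}\lesssim\frac1\lambda\int_A(u-c-\lambda)^+
\lesssim\frac1\lambda\,\abs{A'\cap\{u>c+\lambda\}}\lesssim\frac1{\lambda^2}.
\]
The three steps are the weak type $(1,1)$ inequality, one application of Vitali's covering lemma, and Chebyshev's inequality. Since $\lambda^{-2}$ is integrable at infinity, nothing has to be iterated. All comparisons take place inside rectangles contained in the domain, so space time cylinders require no separate treatment.

Several ideas are borrowed. The division into large and small scales comes from \cite{BDS}, and our treatment of large rectangles follows \cite{Saari}. The statement of the chain lemma, and the principle that short steps make travel in space cheap when $p>1$, are also from \cite{Saari}; see also \cite{SaariRMI,KMY}. The middle inequality above is a one-sided form of the weak-$L^\infty$ estimate of \cite{BDS}, where a level set is likewise covered by cubes in which it has small density. Our contribution is to see that these ingredients suffice and to give them short proofs in the presence of a lag.

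Section \ref{sec:notation} contains the definitions and the three textbook facts that we quote. Section \ref{sec:prelim} proves the chain lemma and the inequalities displayed above. Saari's results are Lemma \ref{lem:positive} and Theorem \ref{thm:main} in Section \ref{sec:main}. We end with Corollary \ref{cor:sum}, which gives the membership in $\PBMO^-+\PBMO^+$ that is raised, but not proved, after \cite[Theorem 4.3]{Saari}. The separate one-dimensional theorem without a lag in \cite[Section 5]{Saari} is not discussed.

\section{Notation and definitions}
\label{sec:notation}

Fix $p>1$, $\gamma\in(0,1)$ and an open set $D\subset\mathbb{R}^{n+1}$, for instance the whole space or a cylinder $\Omega\times\mathbb{R}$. Points are written $z=(x,t)$, where $t$ is time. All sets are measurable, $f_E=\dashint_E f$ is the mean of $f$ over $E$, and $f^{\pm}=\max\{\pm f,0\}$. Implicit constants depend on $n$, $p$ and the parameters shown in a subscript, but never on $D$.

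Let $Q(x,\ell)$ be the open cube with centre $x$, side length $\ell$ and sides parallel to the axes. The \emph{rectangle} with centre $z=(x,t)$ and side length $\ell$, and its lower and upper parts, are
\begin{align*}
R=R(z,\ell)&=Q(x,\ell)\times(t-\ell^p,\,t+\ell^p),\\
R^-(\gamma)&=Q(x,\ell)\times(t-\ell^p,\,t-(1-\gamma)\ell^p),\\
R^+(\gamma)&=Q(x,\ell)\times(t+(1-\gamma)\ell^p,\,t+\ell^p).
\end{align*}
We write $\ell(R)=\ell$, $cR=R(z,c\ell)$ and $R^\pm=R^\pm(\frac12)$. Thus $\abs{R}=2\ell^{n+p}$ and $\abs{R^\pm}=\frac14\abs{R}$. A rectangle is \emph{admissible} if its closure lies in $D$. (By Fatou's lemma, also admitting rectangles in $D$ that touch the boundary would change neither the norms nor the maximal functions below.) If $Q$ is a cube of side length one, then
\begin{equation}\label{eq:corner}
\abs{Q(x,r)\cap Q}\geq\min\{r/2,1\}^n\qquad\text{for }x\in Q,\ r>0 .
\end{equation}

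The rectangles are the balls of the metric
\[
d((x,t),(y,s))=\max\{2\abs{x-y}_\infty,\abs{t-s}^{1/p}\},
\]
for which Lebesgue measure is doubling. We may therefore use the following standard facts \cite[Chapters 1 and 2]{Heinonen}.
\begin{itemize}
\item \emph{Vitali's lemma.} Any family of rectangles with bounded side lengths contains countably many disjoint members $P_i$ such that the $5P_i$ cover the union of the family.
\item \emph{The weak type inequality.} The function $Mf(z)=\sup_{\ell>0}\abs{f}_{R(z,\ell)}$ satisfies $\abs{\{Mf>\lambda\}}\lesssim\lambda^{-1}\norm{f}_{L^1(\mathbb{R}^{n+1})}$.
\item \emph{Lebesgue's theorem.} If $f$ is locally integrable, then for almost every $z$ we have $\dashint_{R(z,\ell)}\abs{f-f(z)}\to0$ as $\ell\to0$.
\end{itemize}

\subsection{Classes of $\BMO$ type}
A function $u\in L^1_{loc}(D)$ belongs to $\PBMO^-$ if
\[
\norm{u}=\norm{u}_{\PBMO^-}:=\sup_{R}\,\inf_{a\in\mathbb{R}}\left(\dashint_{R^-}(u-a)^++\dashint_{R^+}(a-u)^+\right)<\infty,
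\]
where $R$ runs over the admissible rectangles. This quantity is subadditive and positively homogeneous. Reversing time gives the class $\PBMO^+$, and $\norm{-u}_{\PBMO^+}=\norm{u}_{\PBMO^-}$.

\subsection{Parabolic maximal function}
With the suprema taken over the admissible rectangles centred at $z$, let
\begin{align*}
M^{\gamma\pm}u(z)&=\sup_R\,\abs{u}_{R^\pm(\gamma)},\\
M_*^{\gamma-}u(z)&=\sup_R\left((u^+)_{R^-(\gamma)}+(u^-)_{R^+(\gamma)}\right).
\end{align*}
These functions are lower semicontinuous. If $u\geq0$, then $M_*^{\gamma-}u=M^{\gamma-}u$, and Lebesgue's theorem gives $u\leq M^{\gamma-}u$ almost everywhere. All our notions are invariant under translations and the dilations $(x,t)\mapsto(\delta x,\delta^pt)$, applied to $D$ as well.

\section{Preliminary results}
\label{sec:prelim}

\subsection{Truncations}

\begin{proposition}\label{prop:trunc}
If $u\in\PBMO^-$, then $\norm{u^+}_{\PBMO^-}\leq\norm{u}$ and $\norm{u^-}_{\PBMO^+}\leq\norm{u}$.
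\end{proposition}

\begin{proof}
Since $(\alpha^+-\beta^+)^+\leq(\alpha-\beta)^+$ for real $\alpha$ and $\beta$, we can use the constant $a^+$ for $u^+$ wherever $a$ is used for $u$. The second claim is the first one for $-u$, with time reversed.
\end{proof}

\subsection{Chain argument}
Let $0<\theta<1$. We call $(A,B)$ a \emph{$\theta$-pair in $R$} if $A,B\subset R$, both sets have measure at least $\theta\abs{R}$, and every point of $B$ is at least $\theta\ell(R)^p$ later in time than every point of $A$.

\begin{lemma}\label{lem:chain}
If $u\in\PBMO^-$ and $(A,B)$ is a $\theta$-pair in an admissible rectangle $R$, then
\[
\dashint_A\dashint_B(u(z)-u(w))^+\dw\dz\lesssim_\theta\norm{u}.
\]
By Jensen's inequality, the same bound holds for each of
\[
\dashint_A(u-u_B)^+,\qquad\dashint_B(u_A-u)^+,\qquad u_A-u_B .
\]
\end{lemma}

\begin{proof}
Assume that $\ell(R)=1$. For a rectangle $P\subset R$ and a vector $h\in\mathbb{R}^{n+1}$, put
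\[
P[h]=P\cap(P-h),\qquad I(P,h)=\int_{P[h]}(u(z)-u(z+h))^+\dz .
\]
After the substitution $w=z+h$, it suffices to prove $I(R,h)\lesssim_\theta\norm{u}$ for all $h=(y,s)$ with $\abs{y}_\infty<1$ and $\theta\leq s<2$.

Let $N=\lceil2(3/\theta)^{1/(p-1)}\rceil$ and $k=h/N$. If $z\in R[h]$, then $z+jk\in R[k]$ for $0\leq j<N$ by convexity. Writing $u(z)-u(z+h)$ as a telescoping sum, we get
\[
I(R,h)\leq N\,I(R,k).
\]

Define $\rho$ by $\frac32\rho^p=s/N$. Then $\rho<1$ and $(N\rho)^p=\frac23sN^{p-1}\geq2^p$. Hence $k$ moves a point by exactly $\frac32\rho^p$ in time and by less than $\rho/2$ in each space coordinate. For a rectangle $P\subset R$ of side length $\rho$, this means that
\[
P[k]\subset P^-,\qquad P[k]+k\subset P^+,\qquad\abs{P[k]}\geq2^{-n}\abs{P^-}.
\]
As $(u(z)-u(z+k))^+\leq(u(z)-a)^++(a-u(z+k))^+$ for every $a$, the definition of the norm gives
\[
I(P,k)\leq\abs{P^-}\norm{u}\leq2^n\abs{P[k]}\norm{u}.
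\]
When $P$ slides inside $R$, the box $P[k]$ takes every possible position inside the box $R[k]$. We can thus cover $R[k]$, up to a null set, by boxes $P[k]$ of total measure at most $2^{n+1}\abs{R[k]}$. Summing gives $I(R,k)\lesssim\norm{u}$.
\end{proof}

\subsection{Level sets}
In the next two lemmas, $R=R(0,1)=Q\times(-1,1)$ is admissible and
\begin{equation}\label{eq:slabs}
A=Q\times(-1,-\tfrac14),\qquad A'=Q\times(-1,0),\qquad B=Q\times(\tfrac18,\tfrac14).
\end{equation}

\begin{lemma}\label{lem:level}
There is $\eta=\eta(n,p)>0$ with the following property. If $u\in\PBMO^-$, $\mu\in\mathbb{R}$, and the set $E=A'\cap\{u>\mu\}$ has measure at most $\eta$, then
\[
\int_A(u-\mu)^+\lesssim\abs{E}\,\norm{u}.
\]
\end{lemma}

\begin{proof}
Let $\epsilon=2^{-n-3}$. For almost every $z\in A\cap E$, the continuous function $r\mapsto\abs{E\cap R(z,r)}/\abs{R(z,r)}$ tends to $1$ at zero and to $0$ at infinity. Let $r(z)$ be the largest $r$ at which it equals $\epsilon$. Since $2\epsilon\,r(z)^{n+p}\leq\eta$, we can fix $\eta$ so that always $(20r(z))^p\leq\frac14$. Vitali's lemma provides disjoint rectangles $P_i=R(z_i,r(z_i))$ such that the $5P_i$ cover almost all of $A\cap E$. Put
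\[
S_i=20P_i,\qquad A_i=5P_i\cap R,\qquad B_i=(S_i^+\cap R)\setminus E .
\]

We have $z_i\in A$ and $\ell(S_i)^p\leq\frac14$. So $S_i^+\cap R$ is contained in $A'$, and by \eqref{eq:corner} it has measure at least $2^{-n}\abs{S_i^+}=2\epsilon\abs{S_i}$. On the other hand, $\abs{E\cap S_i}<\epsilon\abs{S_i}$ by the maximality of $r(z_i)$. Therefore
\[
\abs{B_i}\geq\epsilon\abs{S_i}\qquad\text{and}\qquad u\leq\mu\ \text{ on }B_i .
\]
Moreover, $\abs{A_i}\gtrsim\abs{S_i}$ by \eqref{eq:corner}, and the time gap from $A_i$ to $B_i$ is at least $(\frac12-4^{-p})\ell(S_i)^p\geq\frac14\ell(S_i)^p$. Both sets lie in $S_i\cap R$, which is contained in a translate of $S_i$ lying inside $R$. They form a $\theta$-pair in that translate, with $\theta=\theta(n,p)$. By Lemma \ref{lem:chain},
\[
\int_A(u-\mu)^+\leq\sum_i\int_{A_i}(u-u_{B_i})^+\lesssim\norm{u}\sum_i\abs{P_i}.
\]
Finally, $\epsilon\sum_i\abs{P_i}=\sum_i\abs{E\cap P_i}\leq\abs{E}$.
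\end{proof}

\subsection{Integrability of maximal functions}

\begin{lemma}\label{lem:local}
If $\norm{u}\leq1$ and $f=1_A(u-u_B)^+$, then $\int_RMf\lesssim1$.
\end{lemma}

\begin{proof}
The sets $(A',B)$ form a $\frac1{16}$-pair in $R$. Lemma \ref{lem:chain} and Chebyshev's inequality give $\abs{A'\cap\{u>u_B+\lambda\}}\lesssim\lambda^{-1}$ for $\lambda>0$. For $\lambda\geq\lambda_0(n,p)$ we may thus apply Lemma \ref{lem:level} with $\mu=u_B+\lambda$. Since $Mf\leq\lambda+M((f-\lambda)^+)$, the weak type inequality yields
\[
\abs{\{Mf>2\lambda\}}\lesssim\frac1\lambda\int(f-\lambda)^+=\frac1\lambda\int_A(u-u_B-\lambda)^+\lesssim\frac1{\lambda^2}.
\]
Hence $\int_RMf\lesssim\lambda_0\abs{R}+\int_{\lambda_0}^\infty\lambda^{-2}\,\mathrm{d}\lambda\lesssim1$.
\end{proof}

\section{Parabolic BMO and maximal functions}
\label{sec:main}

We begin with non-negative functions. Local integrability of the maximal function, which is assumed in \cite{Saari}, is here part of the conclusion.

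\begin{lemma}\label{lem:positive}
Let $u\in\PBMO^-$ be non-negative, and suppose that $U=M^{\gamma-}u$ is finite almost everywhere. Then $U\in\PBMO^-$ and
\[
\norm{U}_{\PBMO^-}\lesssim_\gamma\norm{u}_{\PBMO^-}.
\]
\end{lemma}

\begin{proof}
By homogeneity, it suffices to assume $\norm{u}\leq1$ and to prove $\norm{U}\leq C$. Here and below, $C$ and $\theta$ denote positive constants depending only on $n$, $p$ and $\gamma$. Take an admissible rectangle $R$. After a translation and a dilation, $R=R(0,1)=Q\times(-1,1)$. Let $A$ and $B$ be as in \eqref{eq:slabs}, and set
\[
f=1_A(u-u_B)^+,\qquad m=\inf_{R^+}U<\infty,\qquad a=\max\{m,u_B\}.
\]
We shall test the definition of $\norm{U}$ on $R$ with this constant $a$. Fix $z=(x,t)\in R^-$ and an admissible rectangle $P=R(z,\rho)$.

\subsection{Large rectangles}
Suppose that $\rho\geq4$, and let $\kappa=(1-\gamma)/2$. For $w\in R^+$ consider $S=R(w,\kappa\rho)$. Since $d(z,w)<2$ and $2+\kappa\rho\leq\rho$, we have $S\subset P$, so $S$ is admissible. The set $P^-(\gamma)$ ends at time $t-2\kappa\rho^p$. As $w$ is later than $z$ and $\kappa^p\leq\kappa$, the rectangle $S$ begins after time $t-\kappa\rho^p$. Thus $(P^-(\gamma),S^-(\gamma))$ is a $\theta$-pair in $P$, and Lemma \ref{lem:chain} gives
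\[
u_{P^-(\gamma)}\leq u_{S^-(\gamma)}+C\leq U(w)+C .
\]
Taking the infimum over $w$, we obtain $u_{P^-(\gamma)}\leq m+C$.

\subsection{Small rectangles}
Suppose that $\rho<4$. The box
\[
T=(Q(x,\rho)\cap Q)\times\bigl(t,\,t+\tfrac14(\rho/4)^p\bigr)
\]
lies in $P\cap A$, and $\abs{T}\geq\frac14(\rho/4)^{n+p}\gtrsim\abs{P}$ by \eqref{eq:corner}. It begins $(1-\gamma)\rho^p$ after $P^-(\gamma)$ ends. Thus $(P^-(\gamma),T)$ is a $\theta$-pair in $P$, and Lemma \ref{lem:chain} gives
\[
u_{P^-(\gamma)}\leq u_T+C\leq u_B+f_T+C\leq u_B+C\,Mf(z)+C .
\]

\subsection{The case of all sizes}
Taking the supremum over $P$, we find that $U\leq a+C(1+Mf)$ on $R^-$. By Lemma \ref{lem:local},
\[
\dashint_{R^-}(U-a)^+\leq C .
\]
This also shows that $U$ is locally integrable, because every point of $D$ belongs to the lower part of an admissible rectangle. Almost everywhere on $R^+$ we have both $U\geq m$ and $U\geq u$. Since $(B,R^+)$ is a $\frac1{16}$-pair in $R$, Lemma \ref{lem:chain} gives
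\[
\dashint_{R^+}(a-U)^+\leq\dashint_{R^+}(u_B-u)^+\leq C .
\]
The last two estimates prove that $\norm{U}\leq C$.
\end{proof}

\subsection{Concluding remarks}
The theorem for functions of either sign follows at once.

\begin{theorem}[Saari]\label{thm:main}
Let $u\in\PBMO^-$, and suppose that $M_*^{\gamma-}u$ is locally integrable, or merely finite almost everywhere. Put $V=M_*^{\gamma-}u^+$ and $W=M_*^{\gamma-}(-u^-)$. Then
\begin{itemize}
\item[(i)] $V\in\PBMO^-$ and $\norm{V}_{\PBMO^-}\lesssim_\gamma\norm{u}_{\PBMO^-}$;
\item[(ii)] $W\in\PBMO^+$ and $\norm{W}_{\PBMO^+}\lesssim_\gamma\norm{u}_{\PBMO^-}$;
\item[(iii)] $\max\{V,W\}\leq M_*^{\gamma-}u\leq V+W$.
\end{itemize}
\end{theorem}

\begin{proof}
We have $V=M^{\gamma-}u^+$ and $W=M^{\gamma+}u^-$, so (iii) is immediate from the definition of $M_*^{\gamma-}$. In particular, $V$ and $W$ are finite almost everywhere. By Proposition \ref{prop:trunc}, Lemma \ref{lem:positive} applies to $u^+$ and, after reversing time, to $u^-$. This gives (i) and (ii).
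\end{proof}

The lower bound in (iii) is in fact an equality up to a bounded error, and this has the consequence announced in the introduction.

\begin{corollary}\label{cor:sum}
Under the assumptions of Theorem \ref{thm:main},
\[
M_*^{\gamma-}u\leq\max\{V,W\}+C\norm{u}\qquad\text{and}\qquad\norm{M_*^{\gamma-}u-W}_{\PBMO^-}\leq C\norm{u},
\]
where $C=C(n,p,\gamma)$. In particular, $M_*^{\gamma-}u\in\PBMO^-+\PBMO^+$.
\end{corollary}

\begin{proof}
Let $R=R((x,t),\ell)$ be admissible, let $\kappa=(1-\gamma)/2$, and let $b$ be the mean of $u$ over $S=Q(x,\ell)\times(t-\kappa\ell^p,t+\kappa\ell^p)$. We have $u^+\leq b^++(u-b)^+$ and $u^-\leq b^-+(b-u)^+$. Lemma \ref{lem:chain}, applied to $(R^-(\gamma),S)$ and $(S,R^+(\gamma))$, gives
\[
(u^+)_{R^-(\gamma)}\leq b^++C\norm{u},\qquad(u^-)_{R^+(\gamma)}\leq b^-+C\norm{u}.
\]
One of $b^+$ and $b^-$ is zero, so one of the two averages is at most $C\norm{u}$. This proves the first inequality. Together with (iii), it shows that almost everywhere
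\[
M_*^{\gamma-}u-W=(V-W)^++g,\qquad0\leq g\leq C\norm{u}.
\]
Both $V$ and $-W$ belong to $\PBMO^-$, so Proposition \ref{prop:trunc} gives $\norm{(V-W)^+}\leq\norm{V}+\norm{-W}\lesssim_\gamma\norm{u}$. Since $\norm{g}\leq\norm{g}_{L^\infty}$, the second inequality follows.
\end{proof}

\end{document}
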